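\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\D}{\partial}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Outer actions of mapping class groups on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a surface of genus $g\ge 6$ which is closed or has a single puncture. We determine all homomorphisms $\Map(X)\to\Out(\BF_m)$ with $m<3\cdot2^{g-2}$. In the closed case they are trivial, and in the punctured case the only non-trivial one is the action on $\pi_1(X)$. For closed surfaces this was known when $m\le 2g-1$, and the new bound cannot be replaced by a super-exponential one.

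The same classification holds for every $m$ if Dehn twists act unipotently on the homology of $\BF_m$.
\end{abstract}
\maketitle

\section{Introduction}
Unless otherwise stated, surfaces are connected, orientable and of finite type. Elements of the mapping class group $\Map(X)$ preserve the orientation and fix every puncture and every boundary point. We write $\BF_m$ for the free group of rank $m$.

\subsection{The problem}
If $X$ has genus $g$ and one puncture, then $\pi_1(X)$ is free, and the Dehn--Nielsen--Baer theorem provides an injective homomorphism
$$\Map(X)\to\Out(\pi_1(X))\simeq\Out(\BF_{2g}).$$
We call it the {\em standard} homomorphism, whichever isomorphism $\pi_1(X)\simeq\BF_{2g}$ is used. If $X$ is closed, there is no evident free group on which $\Map(X)$ should act. This suggests the following problem.

\begin{problem}
Determine the homomorphisms $\Map(X)\to\Out(\BF_m)$. In particular, is the standard one the only non-trivial homomorphism to $\Out(\BF_{2g})$? If $X$ is closed, how large must $m$ be for a non-trivial homomorphism to exist?
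\end{problem}

Homomorphisms within each of the two families are much better understood. Aramayona and Souto \cite{AS} classified those between mapping class groups when the genus less than doubles, and de Pool \cite{dP} extended the classification to an exponential range. For homomorphisms $\Out(\BF_n)\to\Out(\BF_m)$ see Bridson--Vogtmann \cite{BV} and Kielak \cite{Ki}.

The best result on the problem itself that we know of is due to Korkmaz \cite{Ko}: for closed $X$, every homomorphism is trivial if $m\le 2g-1$. It rests on the triviality of linear representations in these dimensions \cite{FrH,Ko}. Representations have since been classified in larger ranges, still linear in $g$; see for instance \cite{KSZZ}. From dimension $2g$ on, however, non-trivial representations exist, and one has to decide whether and how they lift to $\Out(\BF_m)$.

\subsection{The theorem}
We solve the problem in an exponential range.

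\begin{thm}\label{main}
Let $X$ be a surface of genus $g\ge6$ with empty boundary and at most one puncture, and let $m<3\cdot2^{g-2}$. If
$$\phi:\Map(X)\to\Out(\BF_m)$$
is a non-trivial homomorphism, then $X$ has a puncture, $m=2g$, and $\phi$ is standard.
\end{thm}

Say that $\phi$ is {\em unipotent} if the Dehn twist along a non-separating curve acts unipotently on $H_1(\BF_m;\BZ)$. The bound on $m$ serves only to ensure this property.

\begin{thm}\label{all}
The conclusion of Theorem \ref{main} holds for every $m$ if $\phi$ is non-trivial and unipotent.
\end{thm}

Two examples show that some exponential bound is needed in Theorem \ref{main}.

\begin{ex}\label{spin}
The mapping class group of the closed surface of genus $g$ permutes transitively its $2^{g-1}(2^g-1)$ odd spin structures. It therefore acts on the graph with two vertices joined by that many edges. This gives a non-trivial homomorphism to $\Out(\BF_m)$ with $m=2^{g-1}(2^g-1)-1$.
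\end{ex}

\begin{ex}
Let $X$ have one puncture, regarded as a marked point. Each mapping class has a unique lift to the mod $2$ homology cover which fixes a chosen preimage of that point. Removing the chosen preimage, we obtain a homomorphism to $\Out(\BF_m)$ with $m=2^{2g+1}(g-1)+2$. It sends Dehn twists to elements of infinite order.
\end{ex}

\begin{rem}
We do not decide whether the mapping class group of a closed surface embeds in $\Out(\BF_m)$ for some very large $m$. By Theorem \ref{all}, such an embedding could not be unipotent.
\end{rem}

\subsection{Applications}
Since $2g<3\cdot 2^{g-2}$, Theorem \ref{main} answers the first question above affirmatively for $g\ge6$. Together with Example \ref{spin}, it shows that the answer to the second is exponential in $g$.

\begin{cor}
Let $X$ be closed of genus $g\ge6$. The least $m$ for which there is a non-trivial homomorphism $\Map(X)\to\Out(\BF_m)$ satisfies
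$$3\cdot2^{g-2}\le m<2^{g-1}(2^g-1).$$
\end{cor}

Theorem \ref{all} gives an obstruction to lifting in every dimension.

\begin{cor}
Let $X$ be closed of genus $g\ge6$. A non-trivial representation $\Map(X)\to\GL_m\BZ$ in which Dehn twists are unipotent does not lift to $\Out(\BF_m)$. This applies to the symplectic representation, to its tensor powers, and to their sums with trivial representations.
\end{cor}

\subsection{Strategy of the proof}
The plan is the one devised by Aramayona and Souto in \cite{AS}. One shows that Dehn twists go to roots of twists and then removes the roots. This yields a map on curves, and the surface is rebuilt from the images of a generating system of curves. It is convenient to carry this out for a surface with one boundary component. The first step reads as follows; twists in $\Out(\BF_m)$ are recalled in Section \ref{sec:gen}.

\begin{prop}\label{twists}
Let $X$ have genus $g\ge6$, one boundary component and no punctures, and let $\phi:\Map(X)\to\Out(\BF_m)$ be a homomorphism. If $m<3\cdot2^{g-2}$, then $\phi$ is unipotent. If $\phi$ is unipotent, then it maps Dehn twists along non-separating curves to twists.
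\end{prop}

A twist has finitely many conjugacy classes of twistors, which play the role of curves. The main difficulty is that a free group has no intersection form. An element may cross a twistor without being crossed by it, so the usual deduction of intersection number one from the braid relation is not available.

Instead, we take two or three disjoint curves, each meeting a curve $b$ once, and a mapping class which rotates them along $b$. It must also rotate the corresponding crossings in the free group. Comparing the rotations of order two and three shows that there is a single crossing. This leads to our main technical result.

\begin{prop}\label{factor}
Let $X$ be as in Proposition \ref{twists}, and let $\phi:\Map(X)\to\Out(\BF_m)$ be non-trivial and unipotent. Then $\BF_m$ has a free factor $H$ whose conjugacy class is invariant, and there is an isomorphism $H\simeq\pi_1(X)$ under which the outer action on $H$ is the usual one.
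\end{prop}

Here $H$ can be proper, as the diagonal action on $\pi_1(X)*\pi_1(X)$ shows. When the boundary is replaced by a puncture, a proper factor would produce a splitting of the Birman exact sequence. The theorems follow from this.

\section{Generalities}\label{sec:gen}
Until Section \ref{sec:end}, $X$ has genus $g\ge6$, one boundary component and no punctures. We put $G=\Map(X)$ and $F=\BF_m$. Mapping class groups of genus at least $3$ are perfect, so we may assume that $m\ge2$. Our reference for surfaces is \cite{FM}.

\subsection{Curves and their stabilizers}
A {\em curve} is an isotopy class of non-separating simple closed curves, and $\delta_a$ is the Dehn twist along $a$. We write $i$ and $\hat\imath$ for the geometric and algebraic intersection numbers. Two disjoint curves are {\em independent} if their union does not separate. The stabilizer in $G$ of an oriented curve $b$ is denoted by $G_b$.

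A {\em comb} on $b$ is a tuple $(a_1,\dots,a_r)$ of disjoint curves, with $r\le3$, such that each $a_j$ meets $b$ once, the intersections occur in this cyclic order, and the complement of $b\cup a_1\cup\dots\cup a_r$ is connected. Subtuples and cyclic permutations of combs are combs.

\begin{lem}\label{stab}
\begin{enumerate}
\item $G_b$ is perfect, and is generated by finitely many twists along curves disjoint from $b$.
\item $G_b$ acts transitively on the combs of each length, with perfect stabilizers.
\item If $i(a,b)=1$, then $G_b$ and $\delta_a$ generate $G$. If $a,a'$ are independent, then $G_a$ and $G_{a'}$ generate $G$.
\item If $(a,a')$ is a comb on $b$, then $G_a\cap G_b$ and $\delta_{a'}$ generate $G_a$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $G_b$ is a quotient of the mapping class group of $X$ cut along $b$, which gives (1). A neighborhood of $b$ and a comb of length $r$ is a torus with $r$ holes, and its complement has genus $g-r\ge3$. The stabilizer of the comb is a quotient of the mapping class group of this complement. Thus (2) follows from the change of coordinates principle.

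The first curve of the Humphries generating system meets only one of the others. This gives the first part of (3). The second part follows because some curve meets $a$ once and misses $a'$.

For (4), cut $X$ along $a$, so that $b$ becomes an arc joining two boundary components. Up to a homeomorphism, this arc meets exactly one curve of the Humphries system of the cut surface, and meets it once; see \cite[\S4.4]{FM}. By (2) we may take that curve to be $a'$.
\end{proof}

We will also use the following special cases of \cite[Theorem 1.1]{AS}.

\begin{thm}[Aramayona--Souto]\label{AS}
Let $Y_1$ and $Y_2$ have genus $g\ge 6$, empty boundary, and one and two punctures respectively. Every non-trivial homomorphism $G\to\Map(Y_j)$ is induced by an embedding of $X$ in $Y_j$. Every homomorphism $\Map(Y_1)\to\Map(Y_2)$ is trivial.
\end{thm}

\subsection{Twists of free groups}
A {\em lift} of $D\in\Out(F)$ is an automorphism representing it. We call $D$ a {\em twist} if conjugacy classes grow at most linearly under $D$ and $D$ is unipotent on homology. Every element of at most linear growth has a power which is a twist.

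A {\em piece} of a twist $D$ is a lift $\alpha$ whose fixed subgroup $\Fix(\alpha)$ is not cyclic. A {\em twistor} is a maximal cyclic subgroup of $F$ which is fixed pointwise by at least two pieces. Let $T(D)$ be the bipartite graph in which each piece is joined to the twistors it fixes. The group $F$ acts on $T(D)$ by conjugation, and so does any lift of an element commuting with $D$. The stabilizer in $F$ of a piece $\alpha$ is $\Fix(\alpha)$.

\begin{thm}[\cite{CL,KLV,BFH}]\label{tree}
If $D$ is a twist, then $T(D)$ is a tree and $T(D)/F$ is finite. For $k\ne0$, the map $\alpha\mapsto\alpha^k$ identifies $T(D)$ with $T(D^k)$. A conjugacy class is periodic under $D$ if and only if it is fixed, and this happens if and only if it is elliptic in $T(D)$.
\end{thm}

In the language of those papers, $D$ is represented by an efficient Dehn twist, and $T(D)$ is the tree of cylinders of its Bass--Serre tree; see also \cite{AM}.

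We say that $y\in F$ {\em crosses} a twistor $Z$ if $y$ is hyperbolic in $T(D)$ and $Z$ lies on its axis. A twistor fixes all the edges incident to it, so these edges have distinct images in $T(D)/F$.

Suppose that the geodesic from a piece $\alpha$ to its translate by $y$ has pieces $\alpha=\alpha_0,\dots,\alpha_r$ and twistors $Z_1,\dots,Z_r$. Then $\alpha_{j-1}=\ad_{z_j}\alpha_j$ for some $z_j\in Z_j\setminus\{1\}$. Since $\alpha_r=\ad_y\alpha\ad_y^{-1}$, we get
\begin{equation}\label{formula}
\alpha^k(y)=z_1^k\cdots z_r^k\,y\qquad(k\in\BZ).
\end{equation}

Finally, let $H<F$ be a finitely generated, non-cyclic, self-normalizing subgroup whose conjugacy class is $D$-invariant. Each lift of $D|_H$ extends to a unique lift of $D$. Hence, if $D|_H$ is a twist, then $T(D|_H)$ is a subtree of $T(D)$.

\subsection{Commuting twists}
Let $D_1,\dots,D_r$ be commuting twists. We define $T(D_1,\dots,D_r)$ as above, taking as pieces the tuples $(\alpha_1,\dots,\alpha_r)$ of lifts whose common fixed subgroup is not cyclic.

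\begin{lem}\label{joint}
The graph $T(D_1,\dots,D_r)$ is a tree with finite quotient. Along any geodesic, the $j$-th coordinates of the pieces, together with the twistors at which this coordinate changes, form a geodesic of $T(D_j)$.
\end{lem}
\begin{proof}
We argue by induction. Put $T=T(D_1,\dots,D_{r-1})$. The stabilizer $V$ of a piece $v$ of $T$ is finitely generated, root-closed and self-normalizing. Replacing $D_r$ by a power does not change the graph. We may thus assume that $D_r$ acts trivially on $T/F$ and restricts to a twist on each $V$.

A lift of $D_r$ which fixes a non-cyclic subgroup of $V$ must fix $v$. Hence the new pieces lying over $v$ are those of $T(D_r|_V)$. A twistor of $T$ adjacent to $v$ has periodic conjugacy class in $V$, so it is elliptic in $T(D_r|_V)$. It is either a twistor of that tree, or it fixes a unique piece, to which we join it by an edge. We obtain a tree $T_v$ containing all the neighbors of $v$.

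The new graph arises from $T$ by replacing the star of each $v$ with $T_v$. It is therefore a tree with finite quotient. A geodesic meets each $T_v$ in a segment, so forgetting the last coordinate takes geodesics to geodesics. The order of the $D_j$ is immaterial, and the lemma follows.
\end{proof}

In particular, the twistors crossed by $y$ in the various $T(D_j)$ all lie on the axis of $y$ in $T(D_1,\dots,D_r)$. They are thus linearly ordered, and the order is unchanged if some of the $D_j$ are forgotten.

\section{Proof of Proposition \ref{twists}}
Fix $\phi:G\to\Out(F)$ and put $D_a=\phi(\delta_a)$.

\subsection{Growth}
The following is the counterpart of a theorem of Bridson \cite{Br}. As in his proof, the point is that $\delta_a$ is central in a perfect group.

\begin{lem}\label{linear}
Conjugacy classes grow at most linearly under $D_a$.
\end{lem}
\begin{proof}
Suppose not. By Feighn--Handel \cite[\S\S3--4]{FH}, a power $D_a^k$ has eigenrays. These are the attracting fixed points $\xi\in\D F\setminus\D\Fix(\alpha)$ of its principal lifts $\alpha$. They form finitely many $F$-orbits, which are permuted by the centralizer of $D_a^k$.

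Fix such $\xi$ and $\alpha$, and let $C<G_a$ be the finite index subgroup preserving the orbit of $\xi$. The stabilizer of $\xi$ in $F$ is trivial, since otherwise $\alpha$ would fix it and $\xi$ would lie in $\D\Fix(\alpha)$. Thus each element of $C$ has a unique lift fixing $\xi$. These lifts form a finitely generated quotient $\hat C$ of $C$, in which $\alpha$ is central.

Let $\xi_n$ be the prefix of $\xi$ of length $n$. For $\beta\in\hat C$ put $\theta_\beta(n)=|\beta(\xi_n)|$. By bounded cancellation, $\beta(\xi_n)$ stays at bounded distance from the ray $\xi$. Hence $\theta_\beta$ is a quasi-isometry of $\mathbb N$, and $\theta_{\beta\beta'}=\theta_\beta\circ\theta_{\beta'}+O(1)$.

The function $\theta_\beta(n)-n$ is bounded, or tends to $+\infty$, or tends to $-\infty$; compare \cite{GJLL}. Indeed, it has bounded increments, so if it tends to neither then it is bounded along a subsequence. In that case $\xi_n^{-1}\beta(\xi_n)$ takes some value infinitely often, and so $\xi\in\D\Fix(\beta)$. Since $\Fix(\beta)$ is finitely generated, the $\xi_n$ stay close to it and the function is bounded.

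The elements for which the function is bounded form a normal subgroup. The quotient of $\hat C$ by it is bi-ordered, with $\beta>1$ when $\theta_\beta(n)-n\to+\infty$. The iterates of a positive element shrink every small neighborhood of $\xi$ in $\D F$ to $\xi$. Note that $\alpha>1$.

We claim that every $\beta$ is bounded above by a power of $\alpha$. Take a small neighborhood $U$ of $\xi$ and $N$ with $\alpha^N(U)\subset\beta(U)$. The element $\alpha^{-N}\beta$ maps each neighborhood $\alpha^j(U)$ onto a set containing it. It is therefore not positive, which proves the claim.

Thus $\alpha$ lies in no proper convex subgroup of the ordered quotient. Dividing by the maximal proper convex subgroup and applying H\"older's theorem, we get a homomorphism $C\to\BR$ which does not vanish on $\delta_a^k$. As $\delta_a^k$ is central in $G_a$, the transfer $G_a\to\BR$ does not vanish on it either. But $G_a$ is perfect.
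\end{proof}

\subsection{Removing the roots}
Consider a finite dimensional complex representation of the mapping class group of a compact surface. Write $1+N_a$ for the unipotent part of the image of $\delta_a$. We call the representation {\em local} if $N_aN_b=0$ whenever $i(a,b)=0$, the case $a=b$ included. The induction on eigenspaces below follows \cite{FrH,Ko}; locality allows us to gain a factor of two at each step.

\begin{lem}\label{double}
A local representation in genus $h\ge3$ in which $\delta_a$ is not unipotent has dimension at least $3\cdot2^{h-2}$.
\end{lem}
\begin{proof}
For $h=3$ this holds because representations of dimension less than $2h$ are trivial \cite{FrH,Ko}. Let $h\ge4$. Let $E_\zeta(a)$ be the generalized $\zeta$-eigenspace of $\delta_a$, and let $W_a\neq0$ be the sum of those with $\zeta\ne1$. Each $E_\zeta(a)$ is a local representation for the surface cut along $a$.

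Let $a,b$ be independent. If $W_b$ meets two of the $E_\zeta(a)$ non-trivially, we are done by induction. Otherwise $W_b\subset E_\zeta(a)$ for some $\zeta$, and this then holds for all ordered independent pairs. We show that this is impossible.

Take a four-holed sphere with connected complement, and its lantern relation
$$\delta_a\delta_b\delta_c\delta_d=\delta_x\delta_y\delta_z.$$
The curve $a$ is independent of each of the other six, and $b$ is disjoint from all seven. We restrict all operators to $W_a$. The six twists other than $\delta_a$ are conjugate there.

If $\zeta=1$, these six twists are unipotent on $W_a$. Multiplying the relation on the left by $N_b$ gives $N_b(\delta_a-1)=0$, so $N_b=0$. Then all six are trivial on $W_a$. Hence so is $\delta_a$, which is absurd.

If $\zeta\ne1$, comparing dimensions gives $W_a=E_\zeta(a)=W_b=E_\zeta(b)$ for independent pairs. So each of the seven twists has the form $\zeta(1+N)$ on $W_a$. Multiplying the relation by $N_a$ and by $N_b$ gives $(\zeta^4-\zeta^3)N_a=(\zeta^4-\zeta^3)N_b=0$. Thus all seven act as the scalar $\zeta$, and the relation forces $\zeta=1$.
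\end{proof}

\begin{proof}[Proof of Proposition \ref{twists}]
The second assertion follows from Lemma \ref{linear}. For the first, choose $k$ such that $D_b^k$ is a twist. By \eqref{formula}, the image of $D_b^k-1$ on $H_1(F;\BC)$, which is also the image of $N_b$, lies in the span of the twistors of $D_b^k$. If $i(a,b)=0$, then $D_a$ permutes their finitely many conjugacy classes, so $N_a$ annihilates them. Hence $H_1(F;\BC)$ is local, and Lemma \ref{double} applies.
\end{proof}

\section{Rotating a comb}
\begin{quote}{\bf Standing assumption:} Until Section \ref{sec:end}, $\phi:G\to\Out(F)$ is non-trivial and unipotent.\end{quote}

By Proposition \ref{twists} each $D_a$ is a twist, and we write $T_a=T(D_a)$. If $i(a,b)=0$, the generators of the twistors of $D_a$ have conjugacy classes which are periodic under $D_b$, hence fixed. By Lemma \ref{stab}(1), these classes are fixed by $G_a$.

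It follows that $G_a$ acts trivially on $T_a/F$. Indeed, each element of $G_a$ has a lift fixing a given twistor $\langle z\rangle$ pointwise. This lift permutes the finitely many adjacent pieces $\ad_z^j\alpha$ by a translation in $j$, so it fixes all of them.

We call a twistor {\em mobile} if the conjugacy class of a generator is not fixed by $G$. From Lemma \ref{stab}(3) we get:
\begin{quote}
($*$) A mobile twistor of $D_a$ is not a twistor of $D_{a'}$ if $a$ and $a'$ are independent.
\end{quote}
We say that a subgroup of $G$ {\em fixes} $Q<F$ if the image under $\phi$ of each of its elements has a lift which is the identity on $Q$.

\begin{lem}\label{rot}
Let $i(a,b)=1$, and let $y$ generate a twistor of $D_b$. Suppose that $y$ crosses a mobile twistor $Z$ of $D_a$.
\begin{enumerate}
\item $G_b$ fixes no non-cyclic subgroup containing $y$.
\item If $y$ has translation length greater than $2$ in $T_a$, then $G_a$ fixes a non-cyclic subgroup containing $Z$.
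\end{enumerate}
\end{lem}
\begin{proof}
For a comb $A$ on $b$, let $L_A$ be the set of twistors crossed by $y$ in the trees of the curves of $A$. By Lemma \ref{joint}, it is ordered like $\BZ$, and $C_A=L_A/\langle y\rangle$ is a finite cyclically ordered set.

Each $f\in G_b$ has a lift fixing $y$, unique up to powers of $\ad_y$. This lift induces order preserving bijections $L_A\to L_{f(A)}$ and $C_A\to C_{f(A)}$, and the latter depends only on $f$. The stabilizer of $A$ is perfect, so it acts trivially on $C_A$.

(1) Otherwise, the unique lifts which are the identity on the subgroup form a homomorphism $G_b\to\Aut(F)$. Take a comb $A=(a,a')$. The stabilizer of the unordered pair $\{a,a'\}$ now acts on $L_A$ by translations. It has a perfect subgroup of index two, so it acts trivially. An element exchanging $a$ and $a'$ then shows that $Z$ is a twistor of $D_{a'}$, contrary to ($*$).

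(2) Choose a comb $A=(a_1,a_2,a_3)$ with $a_1=a$. A point $p\in C_{(a)}$ determines points $p_j\in C_{(a_j)}\subset C_A$, by means of any element of $G_b$ taking $a$ to $a_j$. Let $p$ be the class of $Z$. By hypothesis there is another point $q\in C_{(a)}$.

An element of $G_b$ permuting $A$ cyclically induces a rotation $R$ of $C_A$ with $R^3=1$. It permutes $p_1,p_2,p_3$, which are distinct by ($*$). Let $I$ be the closed arc with endpoints $p_1,p_2$ which avoids $p_3$.

Similarly, an element exchanging $a_1$ and $a_2$ induces a rotation of order two of $C_{(a_1,a_2)}$. It exchanges $p_1$ with $p_2$, the two open arcs between them, and $q_1$ with $q_2$. By ($*$), the points $q_1,q_2$ are different from $p_1,p_2$. So one of them lies in the interior of $I$. The two cases are symmetric, and we assume that it is $q_1$. The closed subarc $J\subset I$ from $p_1$ to $q_1$ contains at most one point of each $R$-orbit.

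We claim that $J$ misses $C_{(a_2)}$. Suppose that $s_2\in J$ for some $s\in C_{(a)}$. An element of $G_b$ taking the comb $(a_1,a_2)$ to $(a_1,a_3)$ preserves the cyclic order, fixes $p_1$ and $q_1$, and takes $s_2$ to $s_3$. Hence $J$ also contains $s_3=R(s_2)\ne s_2$, a contradiction.

Lift $J$ to a segment of the axis of $y$, running from $Z$ to a twistor $Z'$. By the claim and Lemma \ref{joint}, a single piece of $D_{a_2}$ fixes both $Z$ and $Z'$. Each element of $G_a\cap G_b$ has a lift acting trivially on $L_{(a)}$. This lift fixes $Z$ and $Z'$ pointwise, because it preserves the conjugacy classes of their generators. By Lemma \ref{stab}(4), $G_a$ fixes the non-cyclic group $\langle Z,Z'\rangle$.
\end{proof}

\section{The map $u$}
A {\em type} is a $G$-equivariant map $\gamma\mapsto u_\gamma$ from oriented curves to conjugacy classes in $F$, such that the elements of $u_\gamma$ generate twistors of $D_\gamma$. There are finitely many types. Every generator of a twistor belongs to one, since $G_\gamma$ fixes its class. We write $\bar\gamma$ for $\gamma$ with the opposite orientation.

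\begin{prop}\label{type}
There are a type $u$ and a sign $\epsilon$ with the following properties.
\begin{enumerate}
\item The twistors of type $u$ are mobile, and $u_{\bar\gamma}=u_\gamma^{-1}$.
\item If $i(a,b)=1$, then each $y\in u_b$ has translation length $2$ in $T_a$. Its axis projects to a circuit in $T_a/F$ which, up to direction, does not depend on $b$.
\item In this situation, each twistor crossed by $y$ has a generator $x\in u_a$, and $D_a^k(u_b)$ is the class of $x^{k\sigma}y$, where $\sigma=\epsilon\,\hat\imath(a,b)$.
\item There are homomorphisms $\iota_a:F\to\BZ$ with $\iota_a(u_b)=\hat\imath(a,b)$ whenever $i(a,b)\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
For types $u,u'$, write $u\to u'$ if, for $i(a,b)=1$ and some choice of orientations, an element of $u_b$ crosses a twistor of $D_a$ generated by an element of $u'_a$.
\medskip

\noindent{\bf Claim.} {\em There is an infinite sequence $u^0\to u^1\to u^2\to\cdots$.}
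\medskip

Otherwise we can number the types so that all arrows point to earlier ones. Let $W_j\subset H_1(F;\BC)$ be the span of all the values of the first $j$ types. If $u$ is the $j$-th type, then the class of $u_b$ modulo $W_{j-1}$ is fixed by $G_b$. By \eqref{formula}, it is also fixed by $\delta_a$ when $i(a,b)=1$. So $G$ acts trivially on $W_j/W_{j-1}$, by Lemma \ref{stab}(3). By \eqref{formula} again, it acts trivially on the quotient of $H_1(F;\BC)$ by the last $W_j$.

Being perfect, $G$ then acts trivially on homology. The kernel of $\Out(F)\to\GL_m\BZ$ is residually nilpotent \cite{BL}, so $\phi$ is trivial. This contradiction proves the claim.
\medskip

Each $u^j_b$ is hyperbolic in some $T_a$, so all these twistors are mobile. Apply Lemma \ref{rot}(1) to $u^{j+1}\to u^{j+2}$, and Lemma \ref{rot}(2) to $u^j\to u^{j+1}$. We find that $u^j_b$ has translation length $2$ in $T_a$ whenever $i(a,b)=1$.

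For an oriented curve $e$, let $\lambda_e:F\to H_1(T_e/F;\BZ)$ be the natural homomorphism. It is $G_e$-invariant and vanishes on elliptic elements. It sends an element of translation length $2$ to a circuit made of two distinct edges. In particular, if $\gamma$ meets $e$ once, then $\lambda_e(u^j_\gamma)$ is such a circuit, and it depends only on $j$ and on the sign $\hat\imath(e,\gamma)$.

Let $y\in u^0_b$ cross $\langle x\rangle$, where $x\in u^1_a$. By \eqref{formula} there is $w\ne0$ such that $D_a^k(u^0_b)$ is the class of $x^{kw}y$. Choose $e$ disjoint from $b$ and meeting $a$ once. The curves $\delta_a^{\pm1}(b)$ meet $e$ once, with opposite signs. Since $y$ is elliptic in $T_e$,
$$\lambda_e\big(u^0_{\delta_a^{\pm1}(b)}\big)=\pm w\,\lambda_e(x).$$
Both the left side and $\lambda_e(x)$ are circuits. Hence $w=\pm1$, and changing the sign of the intersection reverses the circuit of $u^0$. Moreover $u^0$ and $u^1$ determine the same circuit, up to direction. The same argument applies to $u^1\to u^2$.

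Put $u=u^1$. As $u^0\to u$, and as the circuit is the same for both signs, its twistor is represented by $u_e$ and also by $u_{\bar e}$. Thus $u\to u$ and $u_{\bar e}=u_e^{\pm1}$. The exponent is $-1$, since reversing a curve reverses its circuit. This proves (1) and (2).

The computation of $w$, applied to $u\to u$, gives (3) with $\sigma=\pm1$. By equivariance $\sigma$ depends only on $\hat\imath(a,b)$, and by (1) it changes sign when $a$ is reversed. For (4), let $\iota_a$ be the coefficient in $\lambda_a$ of a suitably oriented edge of the circuit.
\end{proof}

We fix such a type $u$. For its twistors, crossing is a symmetric relation.

\begin{lem}\label{sym}
Let $i(a,b)=1$, $x\in u_a$ and $y\in u_b$. If $y$ crosses $\langle x\rangle$ in $T_a$, then $x$ crosses $\langle y\rangle$ in $T_b$.
\end{lem}
\begin{proof}
Let $t\in u_b$ generate any twistor crossed by $x$ in $T_b$. As unoriented curves, $\delta_a^{\pm1}(b)=\delta_b^{\mp1}(a)$. By Proposition \ref{type}, the classes of $xy$ and $x^{-1}y$ agree with those of $tx$ and $t^{-1}x$, up to order and inversion. Evaluating $\iota_a$ and $\iota_b$, we see that $xy$ is conjugate to $xt$, and $xy^{-1}$ to $xt^{-1}$. All four elements have translation length $2$ in $T_b$, since the corresponding curves meet $b$ once.

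If the fixed set of $y$ in $T_b$ missed the axis of $x$, then $xy$ would have translation length greater than $2$. So $y$ fixes a piece $v$ of that axis. Choose $t$ so that $\langle t\rangle$ comes just before $v$. Then $s=xtx^{-1}$ generates the twistor just after $v$.

Both $xy$ and $xt$ take $v$ to $xv$, so both axes contain $[v,xv]$. An element conjugating $xt$ to $xy$ can therefore be chosen to fix this segment, and is then a power $s^j$. Thus $xy=s^jxts^{-j}$, that is, $y=t^{j+1}s^{-j}$. In the same way $y^{-1}=t^{l-1}s^{-l}$ for some $l$. Hence
$$t^{j+1}s^{-j}t^{l-1}s^{-l}=1.$$
Since $s$ and $t$ freely generate a free group, $j$ is $0$ or $-1$. So $y$ is $t$ or $s$.
\end{proof}

\section{Proof of Proposition \ref{factor}}
Let $c_0,\dots,c_{2g}$ be the Humphries curves, oriented arbitrarily. Thus $c_1,\dots,c_{2g}$ is a chain, $c_0$ meets $c_4$ once and misses the others, and the corresponding twists generate $G$. The intersection graph is a tree, and disjoint curves of the system are independent. A regular neighborhood $N$ of their union has genus $g$ and two boundary components. We abbreviate $D_i=D_{c_i}$ and $T_i=T_{c_i}$.

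We choose elements $x_i\in u_{c_i}$ inductively, rooting the intersection graph at $c_1$. Take any $x_1$, and any $x_2$ such that $x_1$ crosses $\langle x_2\rangle$. Suppose that $x_j$ and its parent $x_i$ have been chosen. By Lemma \ref{sym}, $x_j$ crosses $\langle x_i\rangle$. For each child $c_k$ of $c_j$, let $x_k$ generate the first twistor of $D_k$ which $x_j$ crosses after $\langle x_i\rangle$. The twistors of the neighbors of $c_j$ are then distinct by ($*$), and they lie within one period of the axis of $x_j$. Put
$$H=\langle x_0,\dots,x_{2g}\rangle.$$

\begin{lem}\label{equiv}
There is an epimorphism $h:\pi_1(N)\to H$ such that, for every $i$, some lift $\alpha_i$ of $D_i$ and some automorphism $\tau_i$ representing the Dehn twist of $N$ along $c_i$ satisfy $\alpha_i\circ h=h\circ\tau_i$.
\end{lem}
\begin{proof}
Fix $i$. The two edges of the circuit of Proposition \ref{type} lift to edges joining $\langle x_i\rangle$ to pieces $\alpha$ and $\alpha'$. We label them so that $\alpha=\ad_{x_i}\alpha'$, and compute $\alpha$ on the generators of $H$. It fixes $x_i$.

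Let $c_j$ be adjacent to $c_i$, and put $\sigma_{ij}=\epsilon\,\hat\imath(c_i,c_j)$. The element $x_j^{\sigma_{ij}}$ translates $\alpha$ to $\alpha'$, so by \eqref{formula}
$$\alpha(x_j^{\sigma_{ij}})=x_i\,x_j^{\sigma_{ij}}.$$

Let $c_k\ne c_i$ be a neighbor of $c_j$. In $T(D_i,D_k)$, the twistor $\langle x_k\rangle$ lies on the axis of $x_j$, less than a period away from $\langle x_i\rangle$. By Lemma \ref{joint}, $x_k$ is fixed by $\alpha$ or by $\alpha'$. Which of the two is determined by $\sigma_{ij}$ and by the order of $\langle x_i\rangle$ and $\langle x_k\rangle$ on that axis.

Finally, let $c_k,c_l$ be adjacent curves, both different from $c_i$ and disjoint from it. The axis of $x_k$ in $T(D_i,D_l)$ contains $\langle x_l\rangle$ and projects to a single piece of $T_i$. This piece fixes both $x_k$ and $x_l$, and by ($*$) neither is fixed by another piece. Consequently, on each branch beyond a neighbor of $c_i$, the automorphism $\alpha$ is either the identity or conjugation by $x_i$.

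The formulas for $\alpha$ thus depend only on the signs $\sigma_{ij}=-\sigma_{ji}$ and on the order of $\langle x_3\rangle,\langle x_0\rangle,\langle x_5\rangle$ along the axis of $x_4$. The same computation applies to the Dehn twists of $N$ acting on $\pi_1(N)$, whose trees are the subdivided dual trees of the curves.

Orient $c_4$ in $N$ so that the two orders agree. Then orient the remaining curves in $N$ so that the signs agree, which is possible because the intersection graph is a tree. The elements of $\pi_1(N)$ selected by our inductive procedure form a basis. Sending them to the $x_i$ defines $h$.
\end{proof}

\begin{lem}\label{sheet}
The group $H$ is self-normalizing, is generated by $x_1,\dots,x_{2g}$, and has $G$-invariant conjugacy class. There is an isomorphism $H\simeq\pi_1(X)$ under which the outer action of $G$ is the usual one.
\end{lem}
\begin{proof}
Invariance follows from Lemma \ref{equiv}. The matrix $(\iota_{c_i}(x_j))$, for $1\le i,j\le2g$, is the intersection matrix of a chain of even length, so it is invertible. Hence every subgroup of $F$ containing $H$ has rank at least $2g$. Since $H$ has rank at most $2g+1$, the Schreier formula shows that it is not a proper subgroup of finite index in any subgroup of $F$. Thus $H$ is self-normalizing, and we have a homomorphism $G\to\Out(H)$.

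Suppose that $H$ has rank $2g+1$. Then $h$ is an isomorphism. We obtain a homomorphism from $G$ to the mapping class group of the interior of $N$ which takes each $\delta_{c_i}$ to the twist along $c_i$. By Theorem \ref{AS} it is induced by an embedding. The image of $\D X$ bounds a disk containing both punctures. It is therefore essential and disjoint from all the $c_i$. This is impossible, as the $c_i$ fill $N$.

So $H$ has rank $2g$. By Nielsen's theorem, the kernel of $h$ is the normal closure of a primitive element $p$. By a theorem of Magnus, the kernel determines $p$ up to conjugacy and inversion; see \cite{LS} for both results. Hence the class of $p$ is periodic under the twist along each $c_i$. It is thus disjoint from all of them, and so it is a boundary component of $N$.

Therefore $H=\pi_1(Y)$, where $Y$ is the interior of the surface obtained by capping that boundary component. In particular the chain generates $H$. The action of $G$ is given by a non-trivial homomorphism $G\to\Map(Y)$. By Theorem \ref{AS} this is induced by an embedding $X\to Y$, which is a homotopy equivalence.
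\end{proof}

To see that $H$ is a free factor, we use the canonical JSJ decomposition in the following form \cite{GL}. Let $F_0$ be a non-cyclic free group, and let $z$ lie in no proper free factor of it. Then $F_0$ acts on a tree, with cyclic edge stabilizers and with $z$ elliptic, which is invariant under all automorphisms preserving the class of $z$. Each non-cyclic vertex group is of one of two kinds.
\begin{itemize}
\item It is {\em rigid}, and these automorphisms induce only finitely many outer automorphisms of it.
\item It is the fundamental group of a compact, possibly non-orientable, surface. The incident edge groups are peripheral, and the induced outer automorphisms are mapping classes.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{factor}]
Let $z\in H=\pi_1(X)$ represent the boundary, and let $F_0$ be the smallest free factor of $F$ containing $z$. Its class is $G$-invariant. Since $H\cap F_0$ is a free factor of $H$ containing $z$, we have $H\subset F_0$.

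The group $H$ fixes a vertex of the JSJ tree of $(F_0,z)$. Otherwise the edge groups of its minimal subtree would form a finite $G$-invariant set of classes of cyclic subgroups of $\pi_1(X)$. They would be trivial or peripheral, and $\pi_1(X)$ does not split over such groups relative to its boundary.

The fixed vertex is unique, so $G$ preserves the class of its stabilizer. It is not rigid, because the class of $x_2$ is not periodic under $D_1$. Thus $H\subset\pi_1(S)$ for a surface vertex $S$.

Since $D_i$ has linear growth, a power of it acts on $S$ as a multitwist. The tree of this multitwist is a subtree of $T_i$ and contains the tree of the restriction to $H$. Hence $x_i$ represents a component of the twisting multicurve, and so a two-sided simple closed curve of $S$.

The translation lengths in the trees $T_i$ show that $x_1,\dots,x_{2g}$ represent a chain in $S$, and the axes of consecutive elements cross. So $H$ is the fundamental group of a regular neighborhood of this chain. This neighborhood has connected boundary, which represents $z$. Therefore $F_0=H*_{\langle z\rangle}Q$ for some $Q$.

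When a free group is an amalgam over $\langle z\rangle$, the element $z$ is primitive in one of the two factors \cite{Sh,Sw}. It is not primitive in $H$. So it is primitive in $Q$, and $H$ is a free factor of $F_0$ and of $F$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{all}}\label{sec:end}
From now on $Y$ has genus $g\ge6$, one puncture and no boundary. Since $\Map(Y)$ is a quotient of $G$, Propositions \ref{twists} and \ref{factor} apply to it.

The preimage of $\Map(Y)$ in $\Aut(\pi_1(Y))$ is the mapping class group of the twice punctured surface, by the Birman exact sequence. Thus Theorem \ref{AS} gives:
\begin{quote}
($**$) The standard homomorphism does not lift to $\Aut(\pi_1(Y))$.
\end{quote}

We need one observation on free products. Let $F=H*K$ with $H\neq1$, and let $M$ be the normal closure of $H$. Then $F/M=K$, and $M$ is the free product of the groups $H_\kappa=\kappa H\kappa^{-1}$, for $\kappa\in K$. Suppose that $\alpha\in\Aut(F)$ satisfies $\alpha(H)=fHf^{-1}$. It induces an automorphism $\bar\alpha$ of $K$, and it permutes the $M$-conjugacy classes of the $H_\kappa$ by
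\begin{equation}\label{perm}
\kappa\mapsto\bar\alpha(\kappa)\,\bar f,
\end{equation}
where $\bar f$ is the image of $f$ in $K$.

\begin{lem}\label{based}
For every $m$, every unipotent homomorphism $\Map(Y)\to\Aut(\BF_m)$ is trivial.
\end{lem}
\begin{proof}
We use induction on $m$, the cases $m\le1$ being clear. If the outer action is trivial, then the image is a perfect subgroup of a free group, hence trivial. Otherwise write $F=H*K$ as in Proposition \ref{factor}.

The induced action on $K$ is unipotent, and so trivial by induction. Thus the permutations \eqref{perm} are right translations of the free group $K$. They are trivial, because $\Map(Y)$ is perfect. It follows that $\Map(Y)$ acts by automorphisms on the quotient of $M$ by the normal closure of the $H_\kappa$ with $\kappa\ne1$. This quotient is $H$, and the action lifts the standard one. This contradicts ($**$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
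Let $\phi:\Map(Y)\to\Out(F)$ be non-trivial and unipotent, and write $F=H*K$ as in Proposition \ref{factor}. We must show that $K$ is trivial.

Each element of the image has a lift preserving $H$, unique up to conjugation by $H$. These lifts define homomorphisms from $\Map(Y)$ to $\Aut(K)$ and to $\Out(M)$. The first is trivial by Lemma \ref{based}. By \eqref{perm}, the second preserves the $M$-conjugacy class of every $H_\kappa$.

Suppose that there is $\kappa\ne1$ in $K$. Killing all the other factors of $M$, we obtain an outer action on $H*H_\kappa$ which preserves the classes of both factors. Such an outer automorphism has a unique lift preserving both $H$ and $H_\kappa$, namely the lift which fixes the corresponding edge of the Bass--Serre tree. Restricting these lifts to $H$ contradicts ($**$). Hence $F=H$ and $\phi$ is standard.

Finally, let $\bar Y$ be the closed surface of genus $g$. Composing a non-trivial unipotent homomorphism $\Map(\bar Y)\to\Out(F)$ with the epimorphism $\Map(Y)\to\Map(\bar Y)$ would give a standard homomorphism which is not injective. So no such homomorphism exists.
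\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{twists}, the bound on $m$ implies that $\phi$ is unipotent. Theorem \ref{all} now applies.
\end{proof}

\end{document}
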